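\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\II{\mathrm{II}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}

\title{On the principal coordinates of rough isometric immersions of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For isometric immersions of hyperbolic $n$-manifolds in $\R^{2n-1}$ of class $W^{2,p}$, $p>n\ge3$, we prove that principal coordinates exist outside a polyhedral set of codimension two, and everywhere if the immersion is $C^2$. This brings a classical theorem of Cartan and Moore to a setting in which the principal directions are only measurable.
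\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian $n$-manifold of constant curvature $-1$, and let $F:M\to\R^{2n-1}$ be an isometric immersion with second fundamental form $\II$. Cartan \cite{Car} showed that no smaller codimension is possible, and that at every point there is an orthonormal basis $e_1,\dots,e_n$, with dual basis $\theta_1,\dots,\theta_n$, such that
\begin{equation}\label{cartan}
\II(e_i,e_j)=0\ \text{ for }i\ne j,\qquad \sum_iv_i^2=1,\qquad\text{where } v_i\doteq\big(1+|\II(e_i,e_i)|^2\big)^{-1/2}.
\end{equation}
If $F$ is smooth, a classical theorem of Cartan and Moore \cite{Car,Moo} adds that the forms $\omega_i\doteq\theta_i/v_i$ are closed. Equivalently, the flows of the vector fields $v_ie_i$ commute. Thus there are local coordinates, called principal, in which
\begin{equation}\label{classical}
dx_i=\omega_i,\qquad g=\sum_iv_i^2\,dx_i^2,\qquad \II\text{ is diagonal}.
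\end{equation}
The fields $\sum_i\pm\partial_{x_i}$ are then unit and asymptotic. For $n=2$ this is the Chebyshev net behind Hilbert's theorem. For general $n$ it is the basis of the generalized sine-Gordon equation \cite{Ami,TT} and of the known obstructions to complete immersions \cite{Xav,Nik,Bol,DOV}.

The identities \eqref{cartan} only use the Gauss equation, so they hold almost everywhere for Sobolev immersions. The proof of \eqref{classical}, instead, differentiates the frame $e_i$ and needs three derivatives of $F$. We ask what remains of \eqref{classical} when $F$ has only two. Call \emph{branch set} the set $\Sigma$ of points that lie in no principal chart (see Definition~\ref{def:chart}). Our main result describes it in terms of Weyl cones, which are finite unions of copies of a fixed polyhedral cone (see Definition~\ref{def:cone}).

\begin{theorem}\label{thm:main}
Let $p>n\ge3$, let $M$ be an $n$-manifold of constant curvature $-1$, not necessarily complete, and let $F\in W^{2,p}_\loc(M,\R^{2n-1})$ be an isometric immersion. Then the following hold.
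\begin{enumerate}
\item Every point has a neighborhood $V$ and a homeomorphism $u$ of $V$ onto a truncated Weyl cone, whose inverse is Lipschitz on each chamber, such that $u$ is a principal chart on the preimage of each open chamber and $u(\Sigma\cap V)$ lies in the $(n-2)$-skeleton. In particular, $\Sigma$ is closed and has locally finite $(n-2)$-dimensional Hausdorff measure.
\item A point at which $\II$ is continuous does not belong to $\Sigma$. If $F\in C^2$, then $\Sigma=\emptyset$ and principal charts are of class $C^1$.
\end{enumerate}
\end{theorem}

The theorem covers all $C^{1,1}$ immersions. For these the forms $\omega_i$ are bounded measurable and have no preferred order or sign, so it is not clear a priori that they are closed on any open set.

The closest earlier work concerns surfaces. Hartman and Wintner \cite{HW} constructed asymptotic coordinates on $C^2$ surfaces, see also \cite{DS}. Below $C^2$, more than four asymptotic rays may meet at a point. Shearman and Venkataramani \cite{SV} developed a theory of $C^{1,1}$ pseudospherical surfaces assembled from sectors around such points. Kirchheim \cite[Theorem 2.20]{Kir} proved that the corresponding points are discrete for $W^{2,\infty}$ solutions of $\det D^2w=-1$. Derfner, Kupferman and Maor \cite{DKM} recently studied branch points of $W^{2,2}$ surfaces and proved the continuity of the Gauss map. These works rely on planar arguments. For $n\ge3$ we know of no previous result on \eqref{classical} below $C^3$, even when $\II$ is continuous, although we have not seen the question posed in print in this form. Theorem~\ref{thm:main} says that in every dimension a rough immersion is assembled from finitely many sectors near each point.

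As a consequence, the global obstructions known in the smooth case hold for $C^2$ immersions, and a $C^{1,1}$ immersion can only avoid them by branching. We write $B_r$ for a ball of radius $r$ in $\HH^n$, and set
\[
L(r)\doteq\big(1+\|\II\|_{L^\infty(B_r)}^2\big)^{1/2}.
\]

\begin{corollary}\label{cor}
Let $p,M,F$ be as in Theorem~\ref{thm:main}. There is a constant $C=C(n)$ with the following properties.
\begin{enumerate}
\item Suppose that $M$ is complete and connected and that $\Sigma=\emptyset$, as is the case if $F\in C^2$. Then $M=\HH^n$, there is a global principal chart of $M$ onto $\R^n$, and $L(r)\ge C^{-1}r^{-1}e^{(n-1)r/n}$ for all $r\ge1$.
\item If $M=B_R$ and $R\ge C\,L(R)\log(2L(R))$, then $\Sigma\ne\emptyset$.
\end{enumerate}
\end{corollary}

For smooth $F$, the simple connectivity in (1) is due to Nikolayevsky \cite{Nik}, after Xavier \cite{Xav}, and the exponential growth of $\II$ is found in \cite{DOV}, after \cite{Bol}. By (2), the branch set of an immersion of $\HH^n$ with bounded second fundamental form meets every ball of a fixed radius. We do not decide whether $\HH^n$, $n\ge3$, has an isometric immersion in $\R^{2n-1}$, smooth or $C^{1,1}$; for the smooth case in $\R^{2n}$ see \cite{H2n}. We also leave open the range $p\le n$.

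Let us describe the proof. We never differentiate the frame $e_i$. We use instead the family of flat connections attached to $F$ in soliton theory \cite{FP}, which makes sense for $\II\in L^p$. Its parallel transport is orthogonal for real values of the spectral parameter, and grows exponentially in the imaginary direction. The growth rates define a map $u$ from a ball of $M$ to a Euclidean building $X$ of dimension $n$. Maps to buildings arise in this way in the work of Parreau \cite{Par} and of Katzarkov, Noll, Pandit and Simpson \cite{KNPS} on the WKB problem. With measurable coefficients no WKB expansion is available, and the difficulty is to bound the growth from below. We do this with Bernstein's inequality for functions of exponential type (see \cite{Lev}) and Sym's formula \cite{Sym}, which recovers $F$ as a derivative with respect to the parameter. The outcome is
\[
|F(y)-F(z)|\le d_X(u(y),u(z)).
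\]
Hence $u$ is an embedding. By a theorem of Kleiner and Leeb \cite{KL}, its image is locally contained in finitely many apartments, and the linear coordinates of these apartments turn out to be the principal coordinates of $F$.

\section{Definitions and preliminaries}

From now on $p,M,F$ are as in Theorem~\ref{thm:main}. Since $p>n$, the map $F$ is $C^1$. We view $\R^{2n-1}$ as the orthogonal complement of a unit vector $e\in\R^{2n}$, and we identify tangent vectors with their images under $dF$.

The Gauss equation holds almost everywhere, as one sees by mollifying $F$. It says that $\beta\doteq\II+g\,e$ satisfies
\[
\langle\beta(\xi_1,\xi_2),\beta(\xi_3,\xi_4)\rangle=\langle\beta(\xi_1,\xi_4),\beta(\xi_3,\xi_2)\rangle .
\]
The symmetric form $\beta$ has trivial kernel and takes values in a Euclidean space of dimension $n$. Cartan's algebraic theorem \cite{Car,Moo} states that such a form can be written as $\sum_i\varphi_i^2\,\nu_i$, with $\varphi_i$ independent covectors and $\nu_i$ orthonormal vectors. Taking the component along $e$, we find $g=\sum_iv_i\varphi_i^2$ with $v_i\doteq\langle\nu_i,e\rangle>0$. Hence $\theta_i\doteq\sqrt{v_i}\,\varphi_i$ is an orthonormal coframe and
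\begin{equation}\label{beta}
\beta(e_i,e_j)=\delta_{ij}\,\nu_i/v_i,\qquad \sum_iv_i^2=|e|^2=1 .
\end{equation}
This is \eqref{cartan}. The vectors $\beta(e_i,e_i)$ are distinct. Therefore the forms $\omega_i=\theta_i/v_i$ are unique up to order and signs, and locally they can be chosen continuous if $\II$ is continuous.

\begin{definition}\label{def:chart}
A \emph{principal chart} is a homeomorphism $x\in W^{1,p}_\loc(V,\R^n)$ of an open set $V\subset M$ onto an open subset of $\R^n$, with locally Lipschitz inverse, such that at almost every point $dx_1,\dots,dx_n$ agree with $\omega_1,\dots,\omega_n$ up to order and signs.
\end{definition}

\begin{definition}\label{def:cone}
Let $\Delta\doteq\{x\in\R^n:x_1\ge\dots\ge x_{n-1}\ge|x_n|\}$. A \emph{Weyl cone} is obtained from finitely many copies of $\Delta$, called chambers, by identifying all the tips and some of the faces through the identity map, in such a way that each face of dimension $n-1$ lies in exactly two chambers. We \emph{truncate} it by keeping the points with $|x|<r$.
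\end{definition}

The cone $\Delta$ is a fundamental domain of the group $W$ generated by the reflections in the hyperplanes $x_i=\pm x_j$.

\subsection{Some facts on Pfaff systems and Euclidean buildings}\label{facts}

We use the following theorem of Mardare \cite{Mar}. Let $D\subset\R^n$ be a ball centered at $0$, and let $A\in L^p(D)$, $p>n$, be a matrix-valued $1$-form with $dA+A\wedge A=0$ in the sense of distributions. Then there is a unique $\Phi\in W^{1,p}(D)$ with $d\Phi=\Phi A$ and $\Phi(0)=I$.

A real skew matrix $Z$ of size $2n$ has eigenvalues $\pm is_j$, and a matrix $T\in SO(2n,\C)$ has singular values $e^{\pm s_j}$, where $s_1\ge\dots\ge s_n\ge0$. We denote these vectors of $\R^n$ by $s(Z)$ and $s(T)$. We set $|Z|\doteq|s(Z)|$, which is a multiple of the Frobenius norm, and $\|Z\|\doteq s_1(Z)$, which is the operator norm.

The symmetric space $X_0\doteq SO(2n,\C)/SO(2n)$ has rank $n$ and Weyl group $W$. For cosets $[T],[T']$ we put $s([T],[T'])\doteq s(T^{-1}T')$, and we normalize the distance $d_0$ to be the Euclidean length of this vector. Given $\lambda_j\to\infty$ and a non-principal ultrafilter, let $(X,d_X)$ be the ultralimit of the pointed spaces $(X_0,d_0/\lambda_j,[I])$. For $q,q'\in X$, let $s(q,q')$ be the ultralimit of the corresponding vectors in $X_0$, divided by $\lambda_j$. It is continuous in $(q,q')$, and $d_X=|s|$. We need three results of Kleiner and Leeb \cite{KL}.

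\begin{enumerate}
\item[(B1)] \cite[Section 5.2]{KL} The space $X$ is a Euclidean building of rank $n$, and in particular it is CAT$(0)$. Its apartments are closed isometric copies of $\R^n$, with coordinates defined up to $W$ and translations. If $q,q'$ lie in an apartment, then $s(q,q')$ is the decreasing rearrangement of $(|q_i-q_i'|)_i$.
\item[(B2)] \cite[Section 4.4]{KL} Call \emph{sector} with tip $o$ a subset of an apartment of the form $o+w\Delta$, $w\in W$. Given two sectors with the same tip $o$, their intersections with a small ball around $o$ lie in a common apartment.
\item[(B3)] \cite[Section 6.2]{KL} If a closed $n$-ball is topologically embedded in $X$, then each of its interior points has a neighborhood in the ball that is contained in finitely many apartments.
\end{enumerate}

Finally, we need two elementary lemmas, which are proved in the appendix. The first is a form of the Phragm\'en--Lindel\"of principle.

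\begin{lemma}\label{lem:type}
Let $\mathcal U$ be a countable family of continuous functions on $\{a\in\C:\im a\ge0\}$. Suppose that each $U\in\mathcal U$ is nonnegative, subharmonic in the interior, zero on $\R$, and $O(1+|a|)$. Then there is a sequence $a_j$ with $\im a_j\to\infty$ such that, for every $U\in\mathcal U$, the limit $\sigma(U)\doteq\lim_jU(a_j)/\im a_j$ exists and
\[
U(a)\le\sigma(U)\im a\qquad\text{whenever }\im a\ge0 .
\]
\end{lemma}

\begin{lemma}\label{lem:trans}
On each component of their common domain, two principal charts differ by a signed permutation of the coordinates and a translation.
\end{lemma}

\section{A building made by a family of connections}

We fix a point of $M$ and smooth coordinates centered at it, and we work on a closed coordinate ball $\overline D$ on which $F$ is bi-Lipschitz. Let $P\in W^{1,p}(D)$ be the orthogonal projection of $\R^{2n}$ onto the tangent space of $F$. We consider the following $1$-forms with values in the real skew matrices:
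\[
\Pi\doteq dP\,P-P\,dP,\qquad \Theta\doteq e\,dF^T-dF\,e^T,\qquad B\doteq\Pi+\Theta .
\]
For tangent vectors $\xi,\zeta$ we have $\Pi(\xi)\zeta=\II(\xi,\zeta)$ and $\Theta(\xi)\zeta=g(\xi,\zeta)e$. Both matrices exchange the tangent space and its orthogonal complement. By \eqref{beta},
\begin{equation}\label{B}
B(\xi)=\sum_i\omega_i(\xi)\,(\nu_ie_i^T-e_i\nu_i^T).
\end{equation}
Thus, at almost every point, the matrices $B(\xi)$ commute with each other and
\begin{equation}\label{norms}
\|B(\xi)\|=\max_i|\omega_i(\xi)|,\qquad |B(\xi)|^2=\sum_i\omega_i(\xi)^2\ge g(\xi,\xi).
\end{equation}

We first claim that there is a map to a building whose distances are controlled by $B$ from both sides.

\begin{prop}\label{prop:map}
There are a building $X$ as in Section~\ref{facts} and a continuous map $u:\overline D\to X$ with the following properties.
\begin{enumerate}
\item For every $\xi\in\R^n$, on almost every line parallel to $\xi$ and for $t>0$,
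\[
s_1(u(y),u(y+t\xi))\le\int_0^t\|B_{y+\tau\xi}(\xi)\|\,d\tau,\qquad d_X(u(y),u(y+t\xi))\le\int_0^t|B_{y+\tau\xi}(\xi)|\,d\tau .
\]
\item For every $a\in\R$ there are a continuous $\Phi_a:\overline D\to SO(2n)$ and a real skew $Y_a\in W^{1,p}(D)$ with
\[
dY_a=\Phi_a\Big(\frac{a}{\sqrt{1+a^2}}\,\Pi+\Theta\Big)\Phi_a^{-1},
\]
such that for all $y,z\in\overline D$
\[
\|Y_a(y)-Y_a(z)\|\le s_1(u(y),u(z)),\qquad |Y_a(y)-Y_a(z)|\le d_X(u(y),u(z)).
\]
\item $|F(y)-F(z)|\le d_X(u(y),u(z))$ for all $y,z\in\overline D$. In particular, $u$ is an embedding with Lipschitz inverse.
\end{enumerate}
\end{prop}

We then claim that any map with these properties has the structure we are looking for.

\begin{prop}\label{prop:cone}
Let $u$ be as in Proposition~\ref{prop:map}. Call $y\in D$ \emph{regular} if $u$ maps a neighborhood of $y$ into an apartment.
\begin{enumerate}
\item The map $u$ sends a neighborhood of $0$ onto a truncated Weyl cone, whose chambers are truncated sectors with tip $u(0)$. Points of this neighborhood that are mapped outside the $(n-2)$-skeleton are regular.
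\item If $u$ maps an open set $V\subset D$ into an apartment, then its coordinates form a principal chart on $V$.
\item If $\II$ is continuous at $0$, then $0$ is regular. If $\II$ is continuous near $0$, then the corresponding chart is $C^1$ near $0$.
\end{enumerate}
\end{prop}

Theorem~\ref{thm:main} follows from these two propositions and Lemma~\ref{lem:trans}. The rest of the section contains their proofs.

\subsection{Construction of the connections}

For $(a,b)\in\C^2$ with $b^2=1+a^2$, let
\[
A_{a,b}\doteq(b-1)\Pi+a\Theta\in L^p(D).
\]
We check that $A_{a,b}$ is flat. The reflection $2P-I$ anticommutes with $dP$, and $\Pi=dP\,(2P-I)$. Hence
\[
\Pi\wedge\Pi=-dP\wedge dP,\qquad d\Pi=-2\,dP\wedge dP=2\,\Pi\wedge\Pi .
\]
Since $d\Theta=0$ and $2(b-1)+(b-1)^2=a^2$, we get
\begin{equation}\label{curv}
dA_{a,b}+A_{a,b}\wedge A_{a,b}=a^2(\Pi\wedge\Pi+\Theta\wedge\Theta)+a(b-1)(\Pi\wedge\Theta+\Theta\wedge\Pi).
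\end{equation}
By \eqref{B}, $(\Pi+\Theta)\wedge(\Pi+\Theta)=0$. Conjugation by the constant reflection $I-2ee^T$ fixes $\Pi$ and changes the sign of $\Theta$, so also $(\Pi-\Theta)\wedge(\Pi-\Theta)=0$. Therefore both terms on the right of \eqref{curv} vanish. The same conjugation shows that $\|\Pi(\xi)\|\le\|B(\xi)\|$ and $|\Pi(\xi)|\le|B(\xi)|$.

Let $\Phi_{a,b}\in W^{1,p}(D)$ solve $d\Phi=\Phi A_{a,b}$ with $\Phi(0)=I$. As $A_{a,b}$ is skew, $\Phi_{a,b}$ takes values in $SO(2n,\C)$. It takes values in $SO(2n)$ when $a$ is real.

The choice of the root $b$ does not affect singular values. Indeed, let $Q\doteq2P+2ee^T-I$, which is real orthogonal. Then $Q\Pi Q=-\Pi$, $Q\Theta Q=\Theta$ and $Q\,dQ=-2\Pi$. Thus $QA_{a,b}Q+Q\,dQ=A_{a,-b}$, and uniqueness gives $\Phi_{a,-b}(y)=Q(0)\Phi_{a,b}(y)Q(y)$. Consequently
\[
s^a(y,z)\doteq s\big(\Phi_{a,b}(y)^{-1}\Phi_{a,b}(z)\big)
\]
depends only on $a$, $y$ and $z$.

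Since $(b-a)(b+a)=1$, we may choose the root with $|b-a|\le1$. The Hermitian part of $A_{a,b}$ is then $iH$, where
\[
H=\im a\,B+\im(b-a)\,\Pi .
\]
On almost every line parallel to $\xi$, the map $\Phi_{a,b}$ is absolutely continuous. Along such a line the logarithm of the operator norm of $\Phi_{a,b}(y)^{-1}\Phi_{a,b}(\cdot)$ grows at rate at most $\|H(\xi)\|$, and the curve $[\Phi_{a,b}]$ in $X_0$ has speed $|H(\xi)|$. Hence
\begin{equation}\label{upper}
s_1^a(y,y+t\xi)\le(1+|\im a|)\int_0^t\|B(\xi)\|\,d\tau,\qquad |s^a(y,y+t\xi)|\le(1+|\im a|)\int_0^t|B(\xi)|\,d\tau .
\end{equation}
For fixed $y$, the function $|s^a(y,\cdot)|$ is a distance function in $X_0$ composed with $[\Phi_{a,b}]$. By \eqref{upper} and Morrey's inequality,
\begin{equation}\label{holder}
|s^a(y,z)|\le C(1+|\im a|)\,|y-z|^{1-n/p}\qquad\text{for all }y,z\in\overline D,
\end{equation}
with $C$ independent of $a$.

In particular $\Phi_{a,b}$ is bounded on $\overline D$, locally uniformly in $(a,b)$. For two values of the parameters, with obvious notation,
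\[
d(\Phi'\Phi^{-1})=\Phi'(A'-A)\Phi^{-1},\qquad \Phi'\Phi^{-1}(0)=I .
\]
Morrey's inequality shows that $\Phi_{a,b}$ depends continuously on $(a,b)$, uniformly on $\overline D$. Near any $a\ne\pm i$ we can choose $b$ holomorphic in $a$, with $db/da=a/b$. Dividing the last identity by $a'-a$ and letting $a'\to a$, we find that $\Phi_{a,b}$ is holomorphic in $a$, and that $Y\doteq(\partial_a\Phi)\Phi^{-1}$ belongs to $W^{1,p}(D)$ and satisfies
\begin{equation}\label{sym}
dY=\Phi\Big(\frac ab\,\Pi+\Theta\Big)\Phi^{-1},\qquad Y(0)=0 .
\end{equation}
For real $a$ we take $b=\sqrt{1+a^2}$ and write $\Phi_a,Y_a$. The matrix $Y_a$ is real and skew.

\subsection{Proof of Proposition~\ref{prop:map}}

For $y,z\in\overline D$ and $1\le k\le n$, set
\[
U_k^{y,z}(a)\doteq s_1^a(y,z)+\dots+s_k^a(y,z).
\]
This is the logarithm of the operator norm of the $k$-th exterior power of $\Phi_{a,b}(y)^{-1}\Phi_{a,b}(z)$. It is therefore subharmonic for $a\ne\pm i$. Being continuous, it is subharmonic on all of $\C$. It is nonnegative, it vanishes on $\R$, and it is $O(1+|a|)$ by \eqref{holder}.

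We apply Lemma~\ref{lem:type} to these functions, with $y,z$ in a countable dense subset of $\overline D$. Let $a_j$ be the resulting sequence, let $b_j^2=1+a_j^2$, and let $X$ be the ultralimit associated with $\lambda_j\doteq\im a_j$. We define $u(y)\in X$ as the point represented by the sequence $[\Phi_{a_j,b_j}(y)]$. By \eqref{holder}, $u$ is well defined and H\"older continuous. Dividing \eqref{upper} by $\lambda_j$ and passing to the limit gives (1).

By construction and by Lemma~\ref{lem:type},
\begin{equation}\label{type}
U_k^{y,z}(a)\le\im a\,\sum_{l\le k}s_l(u(y),u(z))\qquad\text{whenever }\im a\ge0,
\end{equation}
for $y,z$ in the dense subset. Both sides are continuous in $(y,z)$, so \eqref{type} holds for all $y,z\in\overline D$.

Now let $a$ be real and put $Z\doteq Y_a(z)-Y_a(y)$. As $\eps\to0^+$,
\[
\Phi_{a+i\eps}(y)^{-1}\Phi_{a+i\eps}(z)=\Phi_a(y)^{-1}\big(I+i\eps Z+O(\eps^2)\big)\Phi_a(z),
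\]
where the root $b$ is continued analytically. The outer factors are real orthogonal, and $iZ$ is Hermitian with eigenvalues $\pm s_l(Z)$. Hence $s^{a+i\eps}(y,z)=\eps\,s(Z)+O(\eps^2)$. Inserting this in \eqref{type} and dividing by $\eps$, we obtain
\[
\sum_{l\le k}s_l(Z)\le\sum_{l\le k}s_l(u(y),u(z)),\qquad k=1,\dots,n .
\]
The case $k=1$ is the first inequality in (2). Both vectors are nonnegative and decreasing, so summation by parts gives
\[
|s(Z)|^2\le\langle s(Z),s(u(y),u(z))\rangle .
\]
The second inequality in (2) follows from Cauchy--Schwarz.

Finally, for $a=0$ we have $A_{0,1}=0$ and $\Phi_0=I$, so $dY_0=\Theta$ by \eqref{sym}. Thus $Y_0(z)-Y_0(y)=e\,w^T-w\,e^T$ with $w=F(z)-F(y)\perp e$. This matrix has norm $|w|$, which proves (3). \qed

\subsection{Proof of Proposition~\ref{prop:cone}(1)}\label{sec:cone}

Let $o\doteq u(0)$, and write $X_r$ for the open ball of $X$ with center $o$ and radius $r$. Since $u$ is an embedding, (B3) applies. Apartments that do not contain $o$ are at positive distance from it, and those that contain $o$ are finite unions of sectors with tip $o$. Using (B2), we find $r>0$ and finitely many sectors with tip $o$ such that their intersections $S_\alpha$ with $X_r$ satisfy:
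\begin{itemize}
\item $u(\partial D)\cap X_r=\emptyset$ and $u(D)\cap X_r\subset\bigcup_\alpha S_\alpha$;
\item any two of the $S_\alpha$ lie in a common apartment.
\end{itemize}
After discarding repetitions, any two of the $S_\alpha$ meet in a common proper face. Each of them is identified with the truncation of $\Delta$ by a unique element of $W$, and these identifications agree on common faces.

Let $S_\alpha^\circ$ be the interior of $S_\alpha$ in its apartment. It is open in $\bigcup_\alpha S_\alpha$, so $u^{-1}(S_\alpha^\circ)$ is open in $D$. By invariance of domain, $u(D)\cap S_\alpha^\circ$ is open in $S_\alpha^\circ$. It is also closed there, because $u(\overline D)$ is compact and $u(\partial D)$ does not meet $X_r$. Hence $u(D)$ either contains $S_\alpha^\circ$ or is disjoint from it. The proper faces have dimension at most $n-1$, so their preimage has empty interior. It follows that
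\[
K\doteq u(D)\cap X_r
\]
is the union of those $S_\alpha$ whose interior it meets.

Consider a point in the relative interior of an $(n-1)$-dimensional face of $K$. Near it, $K$ consists of $m\ge1$ half-spaces glued along their boundary, so its $n$-th local homology group has rank $m-1$. As $K$ is homeomorphic to an open subset of $\R^n$, we have $m=2$. Thus $K$ is a truncated Weyl cone. The two chambers adjacent to such a face lie in a common apartment, so the preimages of these points are regular. The same is clearly true of points in the open chambers. \qed

\subsection{Proof of Proposition~\ref{prop:cone}(2)}

Let $x:V\to\R^n$ be the map $u$ read in the coordinates of the apartment. By Proposition~\ref{prop:map}(3) and invariance of domain, $x$ is a homeomorphism onto an open set and its inverse is Lipschitz. By (B1),
\[
s_1(u(y),u(z))=|x(y)-x(z)|_\infty\qquad\text{for }y,z\in V .
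\]
Proposition~\ref{prop:map}(1) shows that $x$ is absolutely continuous on almost every line in any given direction, and that $x\in W^{1,p}_\loc(V)$. Using a countable dense set of directions, we get at almost every point
\[
|dx(\xi)|_\infty\le\|B(\xi)\|\qquad\text{for all }\xi\in\R^n .
\]

Since $p>n$, the maps $x$ and $Y_a$, $a\in\mathbb N$, are all differentiable at almost every point. There, Proposition~\ref{prop:map}(2) yields
\[
\Big\|\frac{a}{\sqrt{1+a^2}}\,\Pi(\xi)+\Theta(\xi)\Big\|=\|dY_a(\xi)\|\le|dx(\xi)|_\infty .
\]
Letting $a\to\infty$ gives the opposite inequality $\|B(\xi)\|\le|dx(\xi)|_\infty$. By \eqref{norms},
\[
\max_i|dx_i(\xi)|=\max_i|\omega_i(\xi)|\qquad\text{for all }\xi\in\R^n .
\]
The unit ball of this norm is a parallelepiped, and its facets determine the covectors up to order and signs. Hence $x$ is a principal chart. \qed

\subsection{Proof of Proposition~\ref{prop:cone}(3) and conclusion}

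If $\II$ is continuous at $0$, so are $\Pi$ and $B$. By \eqref{norms}, $|\xi|_0\doteq|B_0(\xi)|$ is a Euclidean norm on $\R^n$. We claim that for every $\eps>0$ there is $\rho>0$ such that
\begin{equation}\label{almost}
(1-\eps)|y-z|_0\le d_X(u(y),u(z))\le(1+\eps)|y-z|_0\qquad\text{if }|y|,|z|<\rho .
\end{equation}
The upper bound follows from Proposition~\ref{prop:map}(1) and the continuity of $u$. For the lower bound, we first fix $a$ so large that $|dY_a(\xi)|\ge(1-\eps/2)|\xi|_0$ at the origin. As $dY_a$ is continuous at the origin, $|Y_a(y)-Y_a(z)|\ge(1-\eps)|y-z|_0$ for $y,z$ near it. Proposition~\ref{prop:map}(2) then gives \eqref{almost}.

Let $K$ be the cone of Section~\ref{sec:cone}, and let $K'$ be its closed ball of radius $r/2$ around $o$. Any two points of $K$ lie in an apartment together with $o$. Hence the homothety $h_t$ of $K$ with center $o$ and ratio $t<1$ multiplies all distances by $t$. Consider the maps
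\[
t^{-1}\,u^{-1}\circ h_t:K'\to(\R^n,|\cdot|_0).
\]
By \eqref{almost}, their bi-Lipschitz constants tend to $1$ as $t\to0$, and their images converge to the closed ball of radius $r/2$. A subsequence converges to an isometry of $K'$ onto that ball, sending $o$ to the center. Since geodesics in $X$ are unique, $K'$ is convex in $X$.

Take $q\in K'$ in an open chamber $S^\circ$, with $d_X(o,q)=r/4$. By the isometry just found, there is $q'\in K'$ such that $o$ is the midpoint of $[q,q']$. Let $S'$ be a chamber containing $q'$, and let $E$ be an apartment containing $S$ and $S'$. In $E$, the point $q'$ is the reflection of $q$ through $o$, so it is interior to $S'$. The convex set $K'\cap E$ thus contains neighborhoods in $E$ of both $q$ and $q'$, and hence a neighborhood of $o$ in $E$. By invariance of domain, the preimage of this neighborhood is a neighborhood of $0$. So $0$ is regular.

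Suppose finally that $\II$ is continuous near $0$, and choose $\omega=(\omega_1,\dots,\omega_n)$ continuous there. By part (2), $dx=G\,\omega$, where $G$ is a measurable map into the finite group of signed permutation matrices. After a linear change of variables we may assume that $\omega$ is the identity at $0$, so that $|\cdot|_0$ is the standard norm. We recall John's theorem \cite{Joh}: if a map from a cube of $\R^n$ to $\R^n$ is $(1+\eps)$-bi-Lipschitz, with $\eps$ small, then its differential has BMO seminorm at most $C(n)\eps$. By \eqref{almost} and the continuity of $\omega$, the BMO seminorm of $G$ on a small cube around $0$ is as small as we wish. The average of $G$ over any subcube is then close to a signed permutation matrix. The average depends continuously on the subcube, so this matrix is always the same. By Lebesgue's differentiation theorem $G$ is constant, and $x\in C^1$. \qed

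\section{Some consequences of the structure theorem}

By Lemma~\ref{lem:trans}, the principal charts make $M\setminus\Sigma$ a flat manifold, whose transition maps have linear parts in a finite group. We write $h$ for the flat metric. Almost everywhere, $h=\sum_i\omega_i^2$, and by \eqref{cartan}
\begin{equation}\label{compare}
g\le h\le(1+|\II|^2)\,g .
\end{equation}
The inverse of a principal chart is locally Lipschitz with differential of norm at most $1$. Therefore $g$-lengths and $g$-volumes do not exceed $h$-lengths and $h$-volumes. Where $1+|\II|^2\le L^2$, principal charts are locally $L$-Lipschitz, so $h$-lengths are at most $L$ times $g$-lengths. The global part of the classical arguments \cite{Moo,Nik,DOV} can now be repeated.

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) The distances $d_g\le d_h$ induce the same topology, and $d_g$ is complete. Hence $d_h$ is complete too. The developing map of the flat structure is then a principal chart of the universal cover $\HH^n$ onto $\R^n$.

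Let $\gamma$ be a deck transformation. In this chart it is affine, with linear part of finite order, so some power $\gamma^k$, $k\ge1$, is a translation. Then $\gamma^k$ has bounded displacement for $d_h$, hence for $d_g$. The only isometry of $\HH^n$ with bounded displacement is the identity. Since the deck group is torsion-free, $\gamma$ is the identity, and $M=\HH^n$.

By \eqref{compare}, the ball $B_r$ is contained in a flat ball of radius $rL(r)$. For $r\ge1$ this gives
\[
c(n)\,e^{(n-1)r}\le\vol_g(B_r)\le C(n)\,(rL(r))^n,
\]
which is the desired bound.

(2) Suppose that $\Sigma=\emptyset$, and let $L\doteq L(R)<\infty$. A flat geodesic from the center of $B_R$ with length less than $R$ stays in a compact subset of $B_R$. Hence the flat exponential map is defined on the Euclidean ball of radius $R$, and it is a local isometry onto its image. Every hyperbolic geodesic from the center with length less than $\rho\doteq R/L$ has flat length less than $R$, so it lifts to this Euclidean ball. It follows that
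\[
\vol_g(B_\rho)\le C(n)R^n=C(n)L^n\rho^n .
\]
This forces $\rho<C\log(2L)$ for a suitable $C=C(n)$, contrary to the assumption.
\end{proof}

\appendix

\section{Technical results}

We prove here the two lemmas stated in Section~\ref{facts}.

\begin{proof}[Proof of Lemma~\ref{lem:type}]
For $U\in\mathcal U$, let
\[
m(R)\doteq\frac2{\pi R}\int_0^\pi U(Re^{i\phi})\sin\phi\,d\phi,\qquad \sigma\doteq\liminf_{R\to\infty}m(R)<\infty .
\]
Fix $a$ with $\im a>0$. On the circular part of the boundary of the upper half-disc of radius $R$, harmonic measure with pole $a$ has density
\[
\frac{R^2-|a|^2}{2\pi}\Big(\frac1{|Re^{i\phi}-a|^2}-\frac1{|Re^{-i\phi}-a|^2}\Big)=\frac{2\im a\,\sin\phi}{\pi R}\big(1+O(|a|/R)\big)
\]
with respect to $d\phi$. Since $U$ is subharmonic, nonnegative and zero on the diameter,
\[
U(a)\le m(R)\,\im a\,\big(1+O(|a|/R)\big).
\]
Hence $U(a)\le\sigma\im a$. This in turn gives $m(R)\le\sigma$ for all $R$, so $m(R)\to\sigma$. In other words,
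\[
\int_0^\pi\Big(\sigma\sin\phi-\frac{U(Re^{i\phi})}R\Big)\sin\phi\,d\phi\to0\qquad\text{as }R\to\infty,
\]
and the integrand is nonnegative. By a diagonal argument we choose $R_j\to\infty$ such that, for every $U\in\mathcal U$, these integrals are summable in $j$. For almost every $\phi\in(0,\pi)$ all the integrands then tend to zero. We fix one such $\phi$ and take $a_j\doteq R_je^{i\phi}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
Let $x,x'$ be principal charts on the same open set, and let $T\doteq x'\circ x^{-1}$. Both $x$ and $x^{-1}$ are differentiable almost everywhere and map null sets to null sets. Hence $D(x^{-1})\circ x=(Dx)^{-1}$ almost everywhere, and the change of variables formula holds for $x$.

Let $\psi_j$ be mollifications of $x'$. The maps $\psi_j\circ x^{-1}$ are locally Lipschitz and converge locally uniformly to $T$. For every compact subset $E$ of the domain,
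\[
\int_{x(E)}\big|D(\psi_j\circ x^{-1})-\big(Dx'(Dx)^{-1}\big)\circ x^{-1}\big|\le\int_E|D\psi_j-Dx'|\,|\adj Dx| .
\]
The right-hand side tends to zero by H\"older's inequality, because $\adj Dx\in L^{p/(n-1)}_\loc$ and $p>n$. Thus $T\in W^{1,1}_\loc$, and $DT$ is a signed permutation matrix almost everywhere. In particular $T$ is locally $1$-Lipschitz, and by symmetry so is $T^{-1}$. So $T$ is a local isometry between open subsets of $\R^n$. It is therefore affine on each component, and its linear part is a signed permutation matrix.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ami} Yu.~A. Aminov, \emph{On the immersion of domains of $n$-dimensional Lobachevski\u{\i} space in $(2n-1)$-dimensional Euclidean space}, Dokl. Akad. Nauk SSSR \textbf{236} (1977).

\bibitem{Bol} D.~V. Bolotov, \emph{On an isometric immersion with a flat normal connection of the hyperbolic space $L^n$ into the Euclidean space $E^{n+m}$}, Math. Notes \textbf{82} (2007).

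\bibitem{Car} \'E. Cartan, \emph{Sur les vari\'et\'es de courbure constante d'un espace euclidien ou non-euclidien}, Bull. Soc. Math. France \textbf{47} (1919) and \textbf{48} (1920).

\bibitem{DOV} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{Isometric immersions with flat normal bundle between space forms}, Arch. Math. \textbf{116} (2021).

\bibitem{DKM} G. Derfner, R. Kupferman and C. Maor, \emph{Branch points and non-density for finite-bending isometric immersions of hyperbolic surfaces}, arXiv:2608.10550.

\bibitem{DS} J.~F. Dorfmeister and I. Sterling, \emph{Pseudo-spherical surfaces of low differentiability}, arXiv:1301.5679.

\bibitem{FP} D. Ferus and F. Pedit, \emph{Isometric immersions of space forms and soliton theory}, Math. Ann. \textbf{305} (1996).

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the asymptotic curves of a surface}, Amer. J. Math. \textbf{73} (1951).

\bibitem{Joh} F. John, \emph{Rotation and strain}, Comm. Pure Appl. Math. \textbf{14} (1961).

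\bibitem{KNPS} L. Katzarkov, A. Noll, P. Pandit and C. Simpson, \emph{Harmonic maps to buildings and the WKB problem}, Comm. Math. Phys. \textbf{336} (2015).

\bibitem{Kir} B. Kirchheim, \emph{Rigidity and geometry of microstructures}, Habilitation thesis, Leipzig, 2003.

\bibitem{KL} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997).

\bibitem{Lev} B.~Ya. Levin, \emph{Lectures on entire functions}, Transl. Math. Monogr. \textbf{150}, Amer. Math. Soc., 1996.

\bibitem{Mar} S. Mardare, \emph{On systems of first order linear partial differential equations with $L^p$ coefficients}, Adv. Differential Equations \textbf{12} (2007).

\bibitem{Moo} J.~D. Moore, \emph{Isometric immersions of space forms in space forms}, Pacific J. Math. \textbf{40} (1972).

\bibitem{Nik} Yu.~A. Nikolayevsky, \emph{Non-immersion theorem for a class of hyperbolic manifolds}, Differential Geom. Appl. \textbf{9} (1998).

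\bibitem{Par} A. Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de type fini}, Math. Z. \textbf{272} (2012).

\bibitem{SV} T.~L. Shearman and S.~C. Venkataramani, \emph{Distributed branch points and the shape of elastic surfaces with constant negative curvature}, J. Nonlinear Sci. \textbf{31} (2021); arXiv:2006.14461.

\bibitem{Sym} A. Sym, \emph{Soliton surfaces and their applications}, Lecture Notes in Phys. \textbf{239}, Springer, 1985.

\bibitem{TT} K. Tenenblat and C.-L. Terng, \emph{B\"acklund's theorem for $n$-dimensional submanifolds of $\R^{2n-1}$}, Ann. of Math. \textbf{111} (1980).

\bibitem{Xav} F. Xavier, \emph{A non-immersion theorem for hyperbolic manifolds}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem{H2n} \emph{A proper real analytic isometric embedding of $\HH^2$ into $\R^4$ and smooth isometric immersions of $\HH^n$ into $\R^{2n}$}, preprint, arXiv:2612.45043.

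\end{thebibliography}

\end{document}
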